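\documentclass[]{amsart}
\usepackage{amssymb}

\def\bc{\mathbb{C}}
\def\bm{\mathbb{M}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathbin{\square}}
\newcommand{\sa}{\mathbin{\lozenge}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[]{Traces and weak amenability of second duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}To a Banach space $E$ with an unconditional basis we associate a separable Banach algebra $A$ of $2\times2$
matrices, in which three entries are compact operators and the fourth is nuclear. This algebra is never weakly amenable.
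Under a mild assumption on $E$ we show that $A^{**}$ is weakly amenable for the first Arens product if and only if $E$
contains $c_0$, and for the second if and only if $E$ contains $\ell^1$. Hence weak amenability does not pass from
$A^{**}$ to $A$, which answers a question going back to Ghahramani, Loy and Willis (1996). The main step is to prove that the
integral operators on $\ell^{\infty}$ admit no nonzero continuous trace.
\end{abstract}

\maketitle

\section{Introduction}
A Banach algebra $A$ is {\em weakly amenable} if every continuous derivation from $A$ into the dual bimodule $A^*$ is inner
(see \cite{BCD} for the origin of this notion and \cite{DGG} for many examples). The second dual $A^{**}$ is a Banach algebra
under each of the two Arens products, and amenability of $A^{**}$ is known to imply amenability of $A$ (\cite{Go}, \cite{GLW}).
Ghahramani, Loy and Willis \cite{GLW} proved the corresponding implication
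\begin{equation}\label{Q}A^{**}\ \mbox{is weakly amenable}\ \Longrightarrow\ A\ \mbox{is weakly amenable}\end{equation}
for algebras that are left ideals in their second duals, leaving the general case open. Later (\ref{Q}) was established for
Arens regular algebras all of whose derivations into $A^*$ are weakly compact \cite{DRV} and for dual Banach algebras \cite{GL}.
It also holds if the second adjoint of every derivation $A\to A^*$ takes its values among the weakly almost periodic
functionals \cite{EF}. Further sufficient conditions can be found in \cite{EF} and \cite{BV}, and by \cite{BV} the analogue of
(\ref{Q}) for derivations into the $n$-th dual is true for all $n\geq2$. To our knowledge the validity of (\ref{Q}) itself has
remained undecided.

We will show that (\ref{Q}) is false. The simplest counterexample is
\begin{equation}\label{ex}A=\left[\begin{array}{cc}
K(c_0)&N(c_0)\\
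K(c_0)&K(c_0)\end{array}\right],\end{equation}
where $K(c_0)$ and $N(c_0)$ are the compact and the nuclear operators on $c_0$. This algebra is not weakly amenable, and its
second dual is weakly amenable for the first Arens product, but not for the second. Starting from $\ell^2(c_0\oplus\ell^1)$ in
place of $c_0$, we obtain a counterexample for both products at once. These algebras are separable, semisimple and have bounded
approximate identities, and their unitizations are counterexamples too.

Our construction has an algebraic parallel in Magajna's study \cite{M} of bicommutants of dual modules. When an algebra $R$ acts on a dual
module, the commutant and the bicommutant of the action can contain many operators which are not adjoints. Thus
$R^{**}$ with the first Arens product is the whole endomorphism ring of $R^*$ \cite[6.1]{M} (which suggests looking for second duals resembling full operator algebras), and if $R$ consists of all
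linear operators on a vector space $U$, its bicommutant on $U^*$ consists of all linear operators on $U^*$ \cite[Section 3]{M}.
Under suitable hypotheses $R$ is still weakly dense in the bicommutant \cite[5.1]{M}, but a commutation relation which holds for
adjoint operators need not hold for the new ones. Something similar happens here with the relation $\tau(xy)=\tau(yx)$ which defines a trace.
The outer derivation of the algebra (\ref{ex}) is built from the trace on $N(c_0)$. In the second dual, apart from an annihilator,
$K(c_0)$ is replaced by all bounded operators on $\ell^{\infty}$ and $N(c_0)$ by the integral operators. Among the new operators
are those induced by measure preserving transformations of a probability space, since $L^{\infty}$ is complemented in
$\ell^{\infty}$. These force every continuous trace to vanish, and without a trace there are no outer derivations.

Several ingredients are known. The derivation defined by a trace is the cocycle familiar from the work of Tate \cite{T} and
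Connes \cite{C}, and bounded traces appear as obstructions to weak amenability in \cite{DGG}. For second duals of algebras of
compact operators see \cite{P} and \cite[Chapter 6]{DL}. The vanishing of traces, proved in Section \ref{str}, rests on the
uniqueness of the invariant mean for an action with a spectral gap (\cite{Ro}, \cite{S}); spectral gaps were used in a
related way by Ozawa \cite{O} to prove non-amenability of algebras of operators. In Section \ref{smat} we reduce
weak amenability of matrix algebras such as (\ref{ex}) to a question about traces. The second dual is computed in
Section \ref{sdual}, and the main theorem is proved in Section \ref{smain}.

\section{Preliminaries}

{\em All Banach spaces are complex. Operators, functionals and bilinear forms are bounded, and a space is said to contain
another one if it has a closed subspace isomorphic to it.} The algebra of all operators on $Z$ is denoted by $B(Z)$.

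If $\Phi,\Psi\in A^{**}$ are the weak* limits of bounded nets $(a_i)$ and $(b_j)$ in a Banach algebra $A$, the first and the
second Arens product are the iterated weak* limits
$$\Phi\fa\Psi=\lim_i\lim_ja_ib_j,\qquad\Phi\sa\Psi=\lim_j\lim_ia_ib_j.$$
In particular $(A^{**},\sa)$ is the opposite of the algebra $((A^{\rm op})^{**},\fa)$.

An operator $D:A\to A^*$ is a derivation precisely when the bilinear form $\psi(a,b)=\inner{D(a)}{b}$ satisfies
\begin{equation}\label{coc}\psi(ab,c)=\psi(a,bc)+\psi(b,ca)\ \ (a,b,c\in A).\end{equation}
We call such forms {\em cocycles}. Inner derivations correspond to the {\em coboundaries}
$$\delta f(a,b):=f(ab-ba)\ \ (f\in A^*).$$
So $A$ is weakly amenable if and only if all cocycles on $A$ are coboundaries. This property is shared by $A$ and $A^{\rm op}$.
If $A$ is unital, then (\ref{coc}) gives $\psi(1,c)=0$ for all $c$.

\begin{lemma}\label{leann}Let $B$ be a Banach algebra with a right identity $e$ and $\pi$ a continuous homomorphism from $B$
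onto a unital Banach algebra $C$. Suppose that $bj=0$ for all $b\in B$ and $j\in\ker\pi$. Then $B$ is weakly amenable if and only
if $C$ is weakly amenable.
\end{lemma}

\begin{proof}Put $J=\ker\pi$. Since $\pi(e)=1$ and $eJ=0$, we have $B=eB\oplus J$. The projection $b\mapsto eb$ is a
homomorphism, and $\pi$ maps the closed subalgebra $eB$ isomorphically onto $C$. Every cocycle $\psi$ on $eB$ extends to
the cocycle $(a,b)\mapsto\psi(ea,eb)$ on $B$. Hence $eB$ is weakly amenable if $B$ is.

Conversely, let $eB$ be weakly amenable and $\psi$ a cocycle on $B$. After subtracting a coboundary we may assume that $\psi$
vanishes on $eB\times eB$. Define $g\in B^*$ by $g(b)=\psi(b-eb,e)$. Then $\delta g$ also vanishes on $eB\times eB$.
For $j\in J$ and $b\in B$ we have $jb\in J$ and $bj=ej=0$, so that by (\ref{coc})
$$\delta g(j,b)=g(jb)=\psi(jb,e)=\psi(j,be)+\psi(b,ej)=\psi(j,b).$$
Using this with $eb$ in place of $b$, we also get
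$$0=\psi(bj,e)=\psi(b,je)+\psi(j,eb)=\psi(b,j)+g(jb),$$
that is, $\psi(b,j)=\delta g(b,j)$. Therefore $\psi=\delta g$.
\end{proof}

\begin{de}A {\em Banach ideal} in a Banach algebra $R$ is a two-sided ideal $X$ with a complete norm $\|\cdot\|_X$ such that
$\|x\|\leq\|x\|_X$ and $\|xy\|_X,\|yx\|_X\leq\|x\|_X\|y\|$ for all $x\in X$ and $y\in R$. A {\em trace} on $X$ is a
functional $\tau$ on $(X,\|\cdot\|_X)$ such that
$$\tau(xy)=\tau(yx)\ \ (x\in X,\ y\in R).$$
\end{de}

The case $X=R$ is included. The next lemma is an instance of a known swindle (see \cite{W}, \cite{DGG}, \cite{Bl}); we write out
the computation since it is short.

\begin{lemma}\label{lesw}If $Z$ is isomorphic to $\ell^p(Z)$ for some $p\in[1,\infty]$, then $B(Z)$ is weakly amenable and has no
nonzero traces.
\end{lemma}

\begin{proof}Fix an isomorphism $w:\ell^p(Z)\to Z$ and let $\varphi(a)=w(a\oplus a\oplus\cdots)w^{-1}$, a continuous endomorphism of
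$B(Z)$. Let $s_0z=w(z,0,0,\ldots)$, let $t_0z$ be the first coordinate of $w^{-1}z$, and let $s_1$ and $t_1$ be the
right and the left shift of $\ell^p(Z)$, transported to $Z$ by $w$. Then
\begin{equation}\label{sw}t_is_j=\delta_{i,j}1\ \ \mbox{and}\ \ \varphi(a)=s_0at_0+s_1\varphi(a)t_1.\end{equation}
A trace $\tau$ therefore satisfies $\tau(\varphi(a))=\tau(a)+\tau(\varphi(a))$, so $\tau=0$.

For a cocycle $\psi$, two applications of (\ref{coc}) give
$$\psi(s_iat_i,s_jbt_j)=\psi(s_i,at_is_jbt_j)+\psi(a,t_is_jbt_js_i)+\psi(t_i,s_jbt_js_ia).$$
This is $0$ if $i\ne j$. If $i=j$, it is equal to $\psi(a,b)+\psi(s_i,(ab-ba)t_i)$, because
$\psi(t_i,s_ic)+\psi(s_i,ct_i)=\psi(1,c)=0$ for all $c$. Expanding $\psi(\varphi(a),\varphi(b))$ by (\ref{sw}) and cancelling the
term $\psi(\varphi(a),\varphi(b))$, we obtain $\psi=\delta f$, where $f(c)=-\psi(s_0,ct_0)-\psi(s_1,\varphi(c)t_1)$.
\end{proof}

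Let $Z=F^*$ be a dual Banach space. An operator $x\in B(Z)$ is {\em integral} if it factors as
\begin{equation}\label{fact}Z\stackrel{u}{\longrightarrow}L^{\infty}(\nu)\stackrel{\iota}{\longrightarrow}L^1(\nu)
\stackrel{v}{\longrightarrow}Z,\end{equation}
where $\nu$ is a probability measure and $\iota$ is the inclusion. With the norm $\|x\|_I=\inf\|u\|\|v\|$ the integral operators
form a Banach ideal $I(Z)$ in $B(Z)$. For $z\in Z$ and $f\in F$ we denote by $z\otimes f$ the operator
$z'\mapsto\inner{z'}{f}z$; both its norms are equal to $\|z\|\|f\|$. On the algebraic tensor product $Z\otimes F$ the
operator norm is the injective tensor norm. By Grothendieck's description of the dual of an injective tensor product
\cite[Chapter 3]{Ry},
\begin{equation}\label{dual}\|x\|_I=\sup\{|\tr(xy)|:\ y\in Z\otimes F,\ \|y\|\leq1\},\end{equation}
and $x\in B(Z)$ is integral if and only if this supremum is finite. Here $\tr$ is the usual trace of a finite rank operator, so
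$\tr(x(z\otimes f))=\inner{xz}{f}$. The topology on $B(Z)$ defined by these functionals is the {\em weak* operator topology}.

\begin{re}\label{resep}If $F$ is separable, we may take for $\nu$ in (\ref{fact}) any prescribed nonatomic Borel probability measure on a
compact metric space. Indeed, the functions $v^*f\in L^{\infty}(\nu)$ ($f\in F$) are all measurable with respect to one
countably generated $\sigma$-algebra. The corresponding conditional expectation $P$ satisfies $vP=v$, so that $x=v\iota Pu$ factors
through a separable measure algebra. Taking the product with $[0,1]$ makes this algebra nonatomic, and by Carath\'eodory's theorem all
separable nonatomic probability measure algebras are isomorphic.
\end{re}

\section{Traces on integral operators}\label{str}

Let $\Gamma$ be the free group on two generators and $\Omega=\{-1,1\}^{\Gamma}$, with the uniform product measure $\mu$.
The group $\Gamma$ acts on $\Omega$ by shifts and on $\Omega^2=\Omega\times\Omega$ diagonally, hence also on functions on
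these spaces. The following lemma is a special case of results in \cite{Ro} and \cite{S}, and we recall the usual proof.

\begin{lemma}\label{lemean}Every $\Gamma$-invariant functional $m$ on $L^{\infty}(\Omega^2)$ is a scalar multiple of the integral with
respect to $\mu\times\mu$.
\end{lemma}

\begin{proof}By the uniqueness of the Jordan decomposition, $m$ is a linear combination of invariant states, so we may assume that
$m$ is a state. Choose a net of probability densities $h_i\in L^1(\Omega^2)$ which converges weak* to $m$. Then $sh_i-h_i\to0$ weakly
for each $s\in\Gamma$. Passing to convex combinations, we may assume that $\|sh_i-h_i\|_1\to0$ for all $s$ in the set $S$
consisting of the two generators and their inverses. Since $|\sqrt{\alpha}-\sqrt{\beta}|^2\leq|\alpha-\beta|$ for $\alpha,\beta\geq0$,
the unit vectors $\xi_i=\sqrt{h_i}$ of $L^2(\Omega^2)$ satisfy $\|s\xi_i-\xi_i\|_2\to0$ for $s\in S$.

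The orthogonal complement $H$ of the constants in $L^2(\Omega^2)$ has an orthonormal basis consisting of products of coordinate
functions, indexed by the nonempty finite subsets of the disjoint union of two copies of $\Gamma$. Since $\Gamma$ is torsion-free,
it permutes this basis freely, so $H$ is a multiple of the regular representation. By Kesten's theorem \cite{K} the
operator $\frac14\sum_{s\in S}s$ has norm $\sqrt3/2<1$ on $H$. Hence the components of $\xi_i$ in $H$ tend to $0$. As $\xi_i\geq0$, it
follows that $\xi_i\to1$ in $L^2$. Thus $h_i\to1$ in $L^1$, and $m$ is the integral.
\end{proof}

\begin{theorem}\label{thtr}Let $Z$ be the dual of a separable Banach space.

(i) If $Z$ contains $c_0$, then the only trace on the ideal $I(Z)$ of $B(Z)$ is $0$.

(ii) If $Z$ has a Schauder basis, then $\tr$ extends to a trace on $I(Z)$.
\end{theorem}

\begin{proof}(i) A dual space which contains $c_0$ contains $\ell^{\infty}$ \cite[2.e.8]{LT}. The space $L^{\infty}=L^{\infty}(\Omega)$
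embeds into $\ell^{\infty}$, since it is the dual of a separable space, and it is injective. So there are operators
$j:L^{\infty}\to Z$ and $r:Z\to L^{\infty}$ with $rj=1$. Given a trace $\tau$ on $I(Z)$, put $\sigma(x)=\tau(jxr)$ for
$x\in I(L^{\infty})$. The map $x\mapsto jxr$ is multiplicative on $B(L^{\infty})$ and bounded for the integral norms, hence $\sigma$
is a trace on $I(L^{\infty})$.

For $k\in L^{\infty}(\Omega^2)$ the formula
$$(T_kg)(\omega)=\int_{\Omega}k(\omega,\omega')g(\omega')\,d\mu(\omega')$$
defines an operator from $L^1=L^1(\Omega)$ to $L^{\infty}$ of norm $\|k\|_{\infty}$. Every operator from $L^1$ to $L^{\infty}$ is of this
form, because the projective tensor product of $L^1$ with itself is $L^1(\Omega^2)$. We have $T_k\iota\in I(L^{\infty})$ and
$\|T_k\iota\|_I\leq\|k\|_{\infty}$, so
$$m(k):=\sigma(T_k\iota)$$
is a functional on $L^{\infty}(\Omega^2)$. If $U_s$ is the operator by which $s\in\Gamma$ acts on $L^{\infty}$, then
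$T_{sk}\iota=U_s(T_k\iota)U_s^{-1}$. Thus $m$ is invariant, and by Lemma \ref{lemean} there is a scalar $\gamma$ such that
$m(k)=\gamma\int k\,d(\mu\times\mu)$ for all $k$.

Now choose $C\subseteq\Omega$ with $\mu(C)=1/2$, and let $q\in B(L^{\infty})$ be the multiplication by the characteristic function of $C$.
If $k$ is the characteristic function of $C\times(\Omega\setminus C)$, then $qT_k\iota=T_k\iota$ and $T_k\iota q=0$. Consequently
$$\gamma/4=m(k)=\sigma(qT_k\iota)=\sigma(T_k\iota q)=0,$$
which shows that $m=0$.

Finally, by Remark \ref{resep} each $x\in I(Z)$ can be written as $x=v\iota u$ with $u:Z\to L^{\infty}$ and $v:L^1\to Z$. Then
$x=(v\iota r)(ju)$, where $v\iota r\in I(Z)$ and $ju\in B(Z)$. Since $uv=T_k$ for some $k\in L^{\infty}(\Omega^2)$,
$$\tau(x)=\tau(juv\iota r)=\sigma(T_k\iota)=m(k)=0.$$

(ii) This part is classical. A separable dual space has the Radon--Nikod\'ym property, so the integral operators on $Z$ are nuclear
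and the two norms agree \cite[Section VI.4]{DU}. Since $Z$ has the approximation property, $\tr$ extends to a trace on the nuclear
operators \cite[Chapter 4]{Ry}.
\end{proof}

\section{Derivations of certain matrix algebras}\label{smat}

\begin{de}For a Banach ideal $X$ in a Banach algebra $R$ let
$$Q(R,X)=\left[\begin{array}{cc}
R&X\\
R&R\end{array}\right],$$
with the usual matrix multiplication and the norm $\|a\|=\|a_{11}\|+\|a_{12}\|_X+\|a_{21}\|+\|a_{22}\|$.
\end{de}

This is a Banach algebra. We write $[y]_{ij}$ for the matrix with $y$ in the position $(i,j)$ and zeros elsewhere. The reduction to
corners in part (ii) below is of the kind used for triangular algebras in \cite{FM} and for module extensions in \cite{Z}.

\begin{pr}\label{prQ}Let $X$ be a Banach ideal in $R$ and $Q=Q(R,X)$.

(i) For each trace $\tau$ on $X$ the form
\begin{equation}\label{tate}\psi_{\tau}(a,b):=\tau(a_{12}b_{21})-\tau(b_{12}a_{21})\end{equation}
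is a cocycle on $Q$. If $\tau(XR)\ne0$ and $R$ itself has no nonzero traces, then $\psi_{\tau}$ is not a coboundary.

(ii) If $R$ is unital and weakly amenable and $X$ has no nonzero traces, then $Q$ is weakly amenable.
\end{pr}

\begin{proof}(i) Since $\psi_{\tau}$ is antisymmetric, (\ref{coc}) says that the sum of $\psi_{\tau}(ab,c)$ over the cyclic
permutations of $(a,b,c)$ is $0$. With $\alpha(a,b,c)=\tau(a_{11}b_{12}c_{21})$ and $\beta(a,b,c)=\tau(a_{12}b_{22}c_{21})$
the trace property gives
$$\psi_{\tau}(ab,c)=\alpha(a,b,c)-\alpha(b,c,a)+\beta(a,b,c)-\beta(c,a,b),$$
so the cyclic sum indeed vanishes. Suppose that $\psi_{\tau}=\delta f$. As $\psi_{\tau}$ is $0$ on pairs of diagonal matrices,
the functionals $y\mapsto f([y]_{ii})$ are traces on $R$, hence they are $0$. But then for all $x\in X$ and $y\in R$
$$\tau(xy)=\psi_{\tau}([x]_{12},[y]_{21})=f([xy]_{11})-f([yx]_{22})=0,$$
contrary to the assumption.

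(ii) Let $\psi$ be a cocycle on $Q$, $d_i=[1]_{ii}$ and $Q_{ij}=d_iQd_j$. Derivations from the algebra $\bc d_1+\bc d_2\cong\bc^2$ into
bimodules are inner, so after subtracting a coboundary we have $\psi(d_i,\cdot)=0$ for $i=1,2$. By (\ref{coc}), any $d\in Q$ with
$\psi(d,\cdot)=0$ satisfies
\begin{equation}\label{bal}\psi(da,b)=\psi(a,bd)\ \ \mbox{and}\ \ \psi(ad,b)=\psi(a,db)\ \ (a,b\in Q).\end{equation}
Taking $d=d_1,d_2$, we see that
\begin{equation}\label{corn}\psi(Q_{ij},Q_{kl})=0\ \ \mbox{unless}\ (k,l)=(j,i).\end{equation}
Since $Q_{ii}\cong R$ is weakly amenable, the restriction of $\psi$ to $Q_{ii}\times Q_{ii}$ is $\delta f_i$ for some $f_i\in R^*$.
Let $f(a)=f_1(a_{11})+f_2(a_{22})$. The matrices $d_ib-bd_i$ have zero diagonal, so $\delta f(d_i,\cdot)=0$. Hence, replacing $\psi$ by
$\psi-\delta f$, we retain (\ref{corn}) and achieve that $\psi(d,\cdot)=0$ for every diagonal matrix $d$. Thus (\ref{bal}) now holds
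for all diagonal $d$.

Define $\tau(x)=\psi([x]_{12},[1]_{21})$ for $x\in X$. For $y\in R$ we have $[y]_{21}=[1]_{21}[y]_{11}=[y]_{22}[1]_{21}$, so the two
identities in (\ref{bal}) give
$$\psi([x]_{12},[y]_{21})=\tau(yx)\ \ \mbox{and}\ \ \psi([x]_{12},[y]_{21})=\tau(xy).$$
Therefore $\tau$ is a trace. By the hypothesis $\tau=0$, so $\psi$ vanishes on $Q_{12}\times Q_{21}$. If $a\in Q_{12}$ and $b\in Q_{21}$, then
$ab$ is diagonal and $\psi(a,b)+\psi(b,a)=\psi(ab,1)=0$. So $\psi$ vanishes on $Q_{21}\times Q_{12}$ as well, and $\psi=0$ by
(\ref{corn}).
\end{proof}

\section{$B(Z)$ and Arens products on $A^{**}$}\label{sdual}

{\em From now on $E$ is a Banach space with a normalized $1$-unconditional basis $(e_n)_{n\geq1}$, $F$ is the closed linear span in $E^*$ of the
biorthogonal functionals $e_n^*$, and $Z=F^*$.} The natural map from $E$ to $Z$ is an isometry, and we regard it as an inclusion.
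The sequence $(e_n^*)$ is a normalized $1$-unconditional basis of $F$ with the biorthogonal functionals $e_n$, so the roles of $E$ and
$F$ can be interchanged.

Let $\bm\subseteq B(Z)$ be the linear span of the matrix units $e_i\otimes e_j^*$, and put $p_n=\sum_{i\leq n}e_i\otimes e_i^*$. The $p_n$
are the adjoints of the basis projections of $F$. Hence $\|p_n\|=1$ and $p_nz\to z$ in the weak* topology for each $z\in Z$.

\begin{de}Let $K$ be the closure of $\bm$ in $B(Z)$ and $N$ the closure of $\bm$ in $(I(Z),\|\cdot\|_I)$. Then $N$ is a Banach ideal
in $K$, and we define
$$A(E):=Q(K,N)\ \ \mbox{and}\ \ \tilde{A}(E):=Q(B(Z),I(Z)).$$
\end{de}

Thus $A(E)$ is the closure in $\tilde{A}(E)$ of the $2\times2$ matrices over $\bm$. It is separable, and the matrices
$u_n=[p_n]_{11}+[p_n]_{22}$ form a bounded approximate identity for it. Note that $E\otimes F\subseteq N\subseteq K$ and that each
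operator in $K$ is the adjoint of an operator on $F$. For $E=c_0$ we have $F=\ell^1$ and $Z=\ell^{\infty}$, and $A(E)$ is the algebra
(\ref{ex}).

If $x\in\bm$, then $x=p_nxp_n$ for some $n$, so in (\ref{dual}) we may replace $y$ by $p_nyp_n$. This shows that
\begin{equation}\label{fin}\|x\|_I=\sup\{|\tr(xy)|:\ y\in\bm,\ \|y\|\leq1\}\ \ (x\in\bm).\end{equation}

\begin{lemma}\label{leA}(i) $A(E)$ is not weakly amenable.

(ii) $A(E)^{\rm op}$ is isometrically isomorphic to $A(F)$.
\end{lemma}

\begin{proof}(i) Taking $y=p_n$ in (\ref{fin}), we get $|\tr x|\leq\|x\|_I$ on $\bm$. So $\tr$ extends by continuity to a trace $\tau$
on the ideal $N$ of $K$, and $\tau(p_1p_1)=1$. On the other hand, a trace on $K$ restricts to a multiple of $\tr$ on $\bm$, and this
multiple is $0$ because $\tr p_n=n$ while $\|p_n\|=1$. Hence Proposition \ref{prQ}(i) applies.

(ii) The norm of $x=p_nxp_n\in\bm$ is its norm as an operator on the span of $e_1,\ldots,e_n$ in $E$, and the dual of this space is the span of
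$e_1^*,\ldots,e_n^*$ in $F$. So the transposition $x\mapsto x^t$ preserves the operator norm when $E$ is replaced by $F$. By
(\ref{fin}) it also preserves the integral norm. The required anti-isomorphism is the continuous extension of the map
$$\left[\begin{array}{cc}
a_{11}&a_{12}\\
a_{21}&a_{22}\end{array}\right]\mapsto\left[\begin{array}{cc}
a_{22}^t&a_{12}^t\\
a_{21}^t&a_{11}^t\end{array}\right].$$
\end{proof}

The next lemma is a version with norm estimates of the weak density considered in \cite[Section 5]{M}.

\begin{lemma}\label{ledens}In the weak* operator topology the unit ball of $K$ is dense in the unit ball of $B(Z)$, and the unit ball
of $N$ is dense in the unit ball of $I(Z)$.
\end{lemma}

\begin{proof}Let $y\in B(Z)$ with $\|y\|\leq1$. Since $p_ny\to y$, it is enough to approximate $p_ny$. Consider it as an operator
from $Z$ into the finite dimensional space $W=p_nZ$, so that its adjoint is a contraction from $W^*$ to $F^{**}$. By the principle of local
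reflexivity in the form $B(W^*,F)^{**}=B(W^*,F^{**})$ \cite{D}, this adjoint is the pointwise weak* limit of a net of contractions
$v_i:W^*\to F$. The contractions $v_i^*:Z\to W$ belong to $E\otimes F\subseteq K$ and converge pointwise to $p_ny$.

The unit ball of $N$ is absolutely convex and contains all operators $z\otimes f$ with $z\in E$, $f\in F$ and $\|z\|,\|f\|\leq1$.
Since $E$ is norming for $F$ and $F$ is norming for $Z$, for each $y\in Z\otimes F$ the supremum of
$|\tr((z\otimes f)y)|=|\inner{yz}{f}|$ over such $z$ and $f$ is $\|y\|$. The second assertion now follows from (\ref{dual}) and the
bipolar theorem.
\end{proof}

\begin{pr}\label{prdual}Let $A=A(E)$ and $\tilde{A}=\tilde{A}(E)$. The algebra $(A^{**},\fa)$ has a right identity, and the inclusion
$A\to\tilde{A}$ extends to a contractive homomorphism $\pi$ from $(A^{**},\fa)$ onto $\tilde{A}$ such that
\begin{equation}\label{ann}\Phi\fa\Psi=0\ \ \mbox{for all}\ \Phi\in A^{**}\ \mbox{and}\ \Psi\in\ker\pi.\end{equation}
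\end{pr}

\begin{proof}If $e$ is a weak* cluster point of $(u_n)$, then $a\fa e=a$ for all $a\in A$, hence $\Phi\fa e=\Phi$ for all $\Phi\in A^{**}$.

For $\Phi\in A^{**}$ define $\pi(\Phi)_{rs}\in B(Z)$ by letting $\inner{\pi(\Phi)_{rs}z}{f}$ be the value of $\Phi$ at the functional
$a\mapsto\inner{a_{rs}z}{f}$ ($z\in Z$, $f\in F$). Then $\pi$ is the identity on $A$, and it is continuous from the weak* topology to
the entrywise weak* operator topology. The operator norm and, by (\ref{dual}), the integral norm are lower semicontinuous in the latter
topology. So Goldstine's theorem shows that $\pi(\Phi)\in\tilde{A}$ and $\|\pi(\Phi)\|\leq\|\Phi\|$. By Lemma \ref{ledens} each
$b\in\tilde{A}$ is the limit of a bounded net from $A$, and $\pi$ maps any weak* cluster point of this net to $b$. Thus $\pi$ is
surjective.

Let $a_i\to\Phi$ and $b_j\to\Psi$ weak*, where $(a_i)$ and $(b_j)$ are bounded nets in $A$. The entries of $a_i$ are adjoint operators, so
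left multiplication by them is continuous in the weak* operator topology. Right multiplication by any operator is continuous in this
topology. Therefore
$$\pi(\Phi\fa\Psi)=\lim_i\lim_ja_ib_j=\lim_ia_i\pi(\Psi)=\pi(\Phi)\pi(\Psi).$$

It remains to prove (\ref{ann}). Let $a=[e_i\otimes e_j^*]_{rs}$ and $\rho\in A^*$. For $k=1,2$ the map
$g\mapsto\rho([e_i\otimes g]_{rk})$ is a functional on $F$, that is, an element $z_k$ of $Z$. If $b\in A$, then
$g_k:=e_j^*\circ b_{sk}$ belongs to $F$ and $ab=\sum_k[e_i\otimes g_k]_{rk}$. Hence
$$\rho(ab)=\sum_k\inner{z_k}{g_k}=\sum_k\inner{b_{sk}z_k}{e_j^*}.$$
Letting $b$ tend to $\Psi\in\ker\pi$, we obtain
$$\inner{a\fa\Psi}{\rho}=\sum_k\inner{\pi(\Psi)_{sk}z_k}{e_j^*}=0.$$
The elements $a$ of this form span a dense subspace of $A$, so $a\fa\Psi=0$ for all $a\in A$. Since $\fa$ is weak* continuous in its
first variable, (\ref{ann}) follows.
\end{proof}

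\section{Weak amenability of second duals}\label{smain}

We now assume that
\begin{equation}\label{st}F^*\cong\ell^p(F^*)\ \ \mbox{and}\ \ E^*\cong\ell^q(E^*)\ \ \mbox{for some}\ p,q\in[1,\infty].\end{equation}
This holds for $E=c_0$, with $p=\infty$ and $q=1$. It also holds, with $p=q=2$, for $E=\ell^2(E_0)$ with its natural basis, where $E_0$ is
any space with a normalized $1$-unconditional basis. (In this case $F=\ell^2(F_0)$, where $F_0$ is the closed span of the biorthogonal
functionals of $E_0$.)

\begin{theorem}\label{thmain}Let $E$ be a Banach space with a normalized $1$-unconditional basis which satisfies (\ref{st}), and let
$A=A(E)$.

(i) $A$ is not weakly amenable.

(ii) $(A^{**},\fa)$ is weakly amenable if and only if $E$ contains $c_0$.

(iii) $(A^{**},\sa)$ is weakly amenable if and only if $E$ contains $\ell^1$.
\end{theorem}

\begin{proof}Part (i) is Lemma \ref{leA}(i).

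(ii) By Proposition \ref{prdual} and Lemma \ref{leann}, $(A^{**},\fa)$ is weakly amenable if and only if $\tilde{A}=Q(B(Z),I(Z))$ is.
By (\ref{st}) and Lemma \ref{lesw}, $B(Z)$ is weakly amenable and has no nonzero traces.

If $E$ contains $c_0$, then so does $Z$, hence $I(Z)$ has no nonzero traces by Theorem \ref{thtr}(i). Thus $\tilde{A}$ is weakly amenable by
Proposition \ref{prQ}(ii). If $E$ does not contain $c_0$, then by a theorem of James its unconditional basis is boundedly complete, which
means that $E=Z$ \cite[Sections 1.b and 1.c]{LT}. Then $\tr$ extends to a trace on $I(Z)$ by Theorem \ref{thtr}(ii), and $\tilde{A}$ is not
weakly amenable by Proposition \ref{prQ}(i).

(iii) By Lemma \ref{leA}(ii), $(A^{**},\sa)$ is anti-isomorphic to $(A(F)^{**},\fa)$. The condition (\ref{st}) is symmetric in $E$ and $F$, so
by (ii) this algebra is weakly amenable if and only if $F$ contains $c_0$. By the theorems of James (loc.\ cit.), $F$ contains $c_0$ if
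and only if $(e_n^*)$ is not boundedly complete, that is, $F\ne E^*$, and this happens if and only if $E$ contains $\ell^1$.
\end{proof}

\begin{co}\label{comain}(i) There is a separable semisimple Banach algebra $A$ with a bounded approximate identity which is not weakly
amenable, although $A^{**}$ is weakly amenable for both Arens products. It can be chosen either topologically simple or unital.

(ii) The second dual of the algebra (\ref{ex}) is weakly amenable for the first Arens product, but not for the second.
\end{co}

\begin{proof}(i) Apply Theorem \ref{thmain} to $E=\ell^2(c_0\oplus_2\ell^1)$ and $A=A(E)$. If $a\ne0$ belongs to a closed ideal of $A$, then
$u_nau_n\ne0$ for some $n$. Multiplying by matrix units, we see that the ideal contains all $2\times2$ matrices over $\bm$, so it is
equal to $A$. Thus $A$ is topologically simple. It contains nonzero idempotents, so its radical is $0$.

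The unitization $A_1$ of $A$ is also semisimple. The antisymmetric cocycle $\psi_{\tau}$ used in Lemma \ref{leA} extends to a cocycle on
$A_1$ if we put $\psi_{\tau}(1,\cdot)=\psi_{\tau}(\cdot,1)=0$, and the extension is not a coboundary since its restriction to $A$ is not.
On the other hand, $(A_1^{**},\fa)$ is the unitization of the weakly amenable algebra $B=(A^{**},\fa)$. Modulo a coboundary, any cocycle
$\psi$ on it vanishes on $B\times B$. If $e$ is a right identity of $B$, then also
$\psi(b,1)=\psi(be,1)=\psi(b,e)+\psi(e,b)=0$ for all $b\in B$, so $\psi=0$. For the second product we apply the same argument to $A(F)$.

(ii) This is Theorem \ref{thmain} for $E=c_0$.
\end{proof}

\begin{re}Since the cocycle (\ref{tate}) is antisymmetric, the algebras $A(E)$ are not even cyclically amenable (which would mean that all
antisymmetric cocycles are coboundaries). Weak amenability implies cyclic amenability, so the latter property does not pass from
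$A^{**}$ to $A$ either.
\end{re}

The above construction depends on the presence in $\pi(A^{**})$ of operators which are not adjoints, and so on the failure of Arens
regularity. It does not decide the following question.

\medskip
{\em Problem.} Does (\ref{Q}) hold for all Arens regular Banach algebras, or for all commutative ones?

\end{document}
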